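\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ave}{\operatorname*{ave}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Inference for High-Dimensional Split-Plot Designs:\\ The Optimal Error Rate for Arbitrary Covariances and Non-Normal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Sattler and Pauly derived limit laws of a studentized quadratic form in normal, heteroscedastic split-plot designs. Their test is asymptotically exact if the leading eigenvalue is negligible or dominant. We show that the null distribution of the same statistic is within $Cm^{-1/2}$ of a weighted $\chi^2$-law in Kolmogorov distance, where $m$ is the smallest group size. Normality is replaced by a bound on the kurtosis of linear forms, and $C$ depends only on that bound. The dimension, the number of groups, their balance, the hypothesis and the covariance matrices are arbitrary. The rate is optimal for every design, and no moment of order below four suffices. We then construct critical values from the data for which the level error is $O(m^{-1/2})$ over the whole range of spectra, and we bound the error in power uniformly over all alternatives.

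\section{Introduction}

In a split-plot design, $d$ repeated measurements are taken on each subject in $a$ independent groups of sizes $n_1,\dots,n_a$. If $d$ is large, the covariance matrices cannot be estimated well enough to be inverted, and hypotheses about the means are usually tested with quadratic forms \cite{BS,CQ}. The null distribution of such a form depends on an unknown spectrum. It may be close to a normal law, close to a standardized $\chi_1^2$-law, or far from both.

Extending the one-group results of \cite{PEB}, Sattler and Pauly \cite[Theorems 3.1 and 3.2]{SP} found limit laws of a studentized quadratic form $W_N$ when $m=\min_in_i\to\infty$ and $a$, $d$ or both diverge. They assume normal data and convergence of the standardized eigenvalues, and they give no rate. Their three-moment test is shown to be asymptotically exact if the largest standardized eigenvalue tends to $0$ or $1$. Sattler \cite{Sa} admits bounded group sizes under equal covariances. The recent account \cite{SH} still requires normality and one of the two extreme spectra.

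More is known for two samples. Wang and Xu \cite{WX} found all limit laws of the Chen--Qin statistic under a kurtosis condition, and they constructed a randomization test that is asymptotically exact for arbitrary covariances. P.~Wang \cite{Wa} gave a rotation test that keeps its level in finite normal samples. For non-normal data, and under an additional condition on the variance of the squared norm, his error bounds have order $m^{-1/14}$ for the law of the quadratic form and $m^{-1/42}$ for its estimated reference law.

For degenerate $U$-statistics, the fast rate of \cite{BG} requires nine non-vanishing eigenvalues. Without eigenvalue conditions, \cite{HLDG} obtains the order $n^{-1/14}$, and under third moments the error can have order $n^{-1/12}$ \cite{HO}; see \cite{CK,DU} for recent related work. For sums of random vectors, \cite{NSSU} proves effective-dimension bounds over balls for covariances of rank at least five. Zhilova \cite{Zh} proves sharp bounds over ellipsoids, which are dimension-free and of order $n^{-1/2}$ for independent coordinates. Under a kurtosis bound alone, however, no dimension-free approximation over balls is possible (Remark~\ref{rem}).

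In this paper we prove that the studentized statistic nevertheless satisfies
\[
\sup_x|\PP_{H_0}(W_N\le x)-F_\beta(x)|\le C_\kappa\,m^{-1/2},
\]
where $F_\beta$ is the weighted $\chi^2$-law of \cite{SP} and $\kappa$ bounds the kurtosis. This is a finite-sample inequality, so it covers the three asymptotic frameworks of \cite{SP} at once. To our knowledge it is new even for one or two groups. It also leads to a feasible test with a level error of the same order.

Section~\ref{s2} introduces the model. Section~\ref{s3} states the main theorem and its optimality, and Section~\ref{s4} constructs the test. Section~\ref{s5} discusses what remains open. All proofs are in the appendix.

\section{Statistical Model and Hypotheses}\label{s2}

Let $X_{i,j}\in\R^d$, $j=1,\dots,n_i$, $i=1,\dots,a$, be independent random vectors that are identically distributed within each group. They have means $\mu_i$ and possibly singular covariance matrices $\Sigma_i$. Put $N=\sum_in_i$ and $m=\min_in_i\ge4$. The only distributional assumption is that, for some $\kappa\ge3$,
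\begin{equation}\label{kurt}
\E\{u^\top(X_{i,1}-\mu_i)\}^4\le\kappa\,(u^\top\Sigma_iu)^2\qquad\text{for all }u\in\R^d\text{ and all }i.
\end{equation}
This is equivalent to Assumption~2 of \cite{WX}. It holds with $\kappa=3$ for normal data. It also covers linear images of independent coordinates with bounded kurtosis, and elliptical laws with finite fourth moments.

With $\mu=(\mu_1^\top,\dots,\mu_a^\top)^\top$ we test
\[
H_0(T):\ T\mu=0,
\]
where $T$ is any orthogonal projection on $\R^{ad}$. The Kronecker products $T=T_W\otimes T_S$ of \cite{SP}, which describe group, time and interaction effects, are special cases. Write $T=(T_1,\dots,T_a)$ with $T_i\in\R^{ad\times d}$. A group with $T_i=0$ plays no role and is deleted. We set
\[
V_N=\bigoplus_{i=1}^a\frac N{n_i}\Sigma_i,\qquad \Omega=TV_NT,
\]
and exclude the trivial case $\Omega=0$.

\section{The Test Statistic and its Asymptotics}\label{s3}

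Let $\overline X$ be the stacked vector of group means and $Q_N=N\overline X^\top T\overline X$. For $j\ne k$ put $Z_{i,jk}=\sqrt{N/(2n_i)}\,T_i(X_{i,j}-X_{i,k})$, and define
\begin{equation}\label{est}
\widehat\Omega=\sum_{i=1}^a\ave_{j\ne k}Z_{i,jk}Z_{i,jk}^\top,\qquad
A_4=\sum_{i,r=1}^a\ \ave_{j\ne k,\ j'\ne k'}\big(Z_{i,jk}^\top Z_{r,j'k'}\big)^2.
\end{equation}
Here $\ave$ is the arithmetic mean, and all four indices are distinct if $i=r$. For Kronecker products, $\tr\widehat\Omega$ and $A_4$ are the unbiased estimators of $\tr\Omega$ and $\tr\Omega^2$ from \cite{SP}. The test statistic of that paper is
\[
W_N=\frac{Q_N-\tr\widehat\Omega}{\sqrt{2A_4}},
\]
which we set to $0$ if $A_4=0$. Let $\lambda_1\ge\dots\ge\lambda_{ad}$ be the eigenvalues of $\Omega$ and $\beta_s=\lambda_s/\sqrt{\tr\Omega^2}$. We denote by $F_\beta$ the distribution function of $\sum_s\beta_s(C_s-1)/\sqrt2$, where the $C_s$ are independent $\chi_1^2$-variables.

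\begin{theorem}\label{main}
There is a constant $C_\kappa$, depending only on $\kappa$, such that under \eqref{kurt} and $H_0(T)$
\begin{equation}\label{BE}
\sup_{x\in\R}\big|\PP(W_N\le x)-F_\beta(x)\big|\le\frac{C_\kappa}{\sqrt m}.
\end{equation}
\end{theorem}

Thus $W_N$ and $F_\beta$ have the same weak limits whenever $m\to\infty$, however $a$, $d$ and the ratios $n_i/N$ behave. This includes the three cases treated in \cite{SP} and the limits with both a normal and a $\chi^2$-part described in \cite{WX}. The next result shows that the rate, the order of the moments and the studentization cannot be changed.

\begin{theorem}\label{sharp}
Let $\mathcal K$ denote the left side of \eqref{BE}.
\begin{itemize}
\item[a)] For all $a,d,T,n_1,\dots,n_a$ there is a null distribution satisfying \eqref{kurt} with $\kappa=3$ for which $\mathcal K\ge c\,m^{-1/2}$. Here $c>0$ is an absolute constant.
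\item[b)] Let $a=d=1$ and $2<p<4$. For every large $m$ there is a null distribution with $\E|X|^p\le2(\E X^2)^{p/2}$ for which $\mathcal K\ge c\,m^{2/p-1}$.
\item[c)] If $A_4$ is replaced by its true value $\tr\Omega^2$, then $\mathcal K\ge c\,m^{-1/4}$ for normal data with $a=d=1$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
The estimated centring is also essential. Take $a=1$, $T=I_d$ and $X=\varrho G$, where $G$ is standard normal and, independently, $\varrho^2$ is uniform on $\{1/2,3/2\}$. Then \eqref{kurt} holds with $\kappa=15/4$, and $Q_N$ is distributed as $\overline{\varrho^2}\chi_d^2$. For every odd $N$ we get $|Q_N-d|/\sqrt{2d}\to\infty$ in probability as $d\to\infty$. So \eqref{BE} fails for the statistic $\widetilde W_N$ of \cite{SP}, which uses the true traces. In particular, \eqref{BE} does not follow from a bound for $Q_N$.
\end{remark}

\section{Better Approximations}\label{s4}

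Three moments do not determine $F_\beta$. For example, if $\beta_1\to1/\sqrt2$ and $\beta_2\to0$, the approximation of \cite{SP} tends to a standardized $\chi_8^2$-law, whereas the limit of $F_\beta$ has support $\R$. We therefore estimate the whole vector $\beta$. Estimated spectra were used to calibrate kernel tests in \cite{Gr}. Our estimator adapts the cross-data-matrix method of Yata and Aoshima \cite{YA} to the present design.

Split each group into two parts of sizes $\lfloor n_i/2\rfloor$ and $\lceil n_i/2\rceil$. For $h=1,2$ let $\widehat\Omega^{(h)}$ be defined as in \eqref{est}, with $j$ and $k$ restricted to part $h$. Let $\hat\lambda_1^2\ge\hat\lambda_2^2\ge\dots\ge0$ be the eigenvalues of $\widehat\Omega^{(1)}\widehat\Omega^{(2)}$, and put
\[
\hat\beta_s=\Big(\hat\lambda_s^2\Big/\sum\nolimits_\ell\hat\lambda_\ell^2\Big)^{1/2},
\]
with $\hat\beta=(1,0,\dots,0)$ if all eigenvalues vanish. The non-zero $\hat\lambda_s$ are singular values of a matrix of inner products of residuals, which has at most $N$ rows and columns. Let $q_\alpha(\beta)$ be the $(1-\alpha)$-quantile of $F_\beta$.

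\begin{lemma}\label{spec}
a) For every $\mu$ we have $\E\sum_s(\hat\beta_s^2-\beta_s^2)^2\le C_\kappa/m$.

b) For $\alpha\in(0,1)$ and all non-negative unit vectors $\beta,\beta'$ of any dimension,
\[
|q_\alpha(\beta)-q_\alpha(\beta')|\le C_\alpha\Big(\sum\nolimits_s(\beta_s^2-\beta_s'^2)^2\Big)^{1/2}.
\]
\end{lemma}

This leads to the test $\varphi_N=\mathbf 1\{W_N>q_\alpha(\hat\beta)\}$. We compare it with the exact level $\alpha$ test based on $Q_N$ for normal data with known covariances. The power of the latter is
\[
\pi(\mu)=\PP\Big(|\sqrt NT\mu+G|^2>\tr\Omega+q_\alpha(\beta)\sqrt{2\tr\Omega^2}\Big),\qquad G\sim\mathcal N(0,\Omega).
\]

\begin{theorem}\label{test}
Assume \eqref{kurt} and let $\alpha\in(0,1)$. There is a constant $C$, depending only on $\kappa$ and $\alpha$, with the following properties.
\begin{itemize}
\item[a)] Under $H_0(T)$ we have $|\E\varphi_N-\alpha|\le Cm^{-1/2}$.
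\item[b)] For every $\mu$ we have $|\E\varphi_N-\pi(\mu)|\le C\min\big\{m^{-1/4},\ (m(1-\beta_1^2))^{-1/2}\big\}$.
\end{itemize}
For this test, neither the order $m^{-1/2}$ in a) nor the uniform order $m^{-1/4}$ in b) can be improved.
\end{theorem}

\section{Conclusion \& Outlook}\label{s5}

For every split-plot design, the worst-case error of the weighted $\chi^2$-approximation to $W_N$ under a kurtosis bound has exact order $m^{-1/2}$. Estimating the weights preserves this order for the level. Hence no preliminary check on the eigenvalues is needed.

Our constants are not optimized and are too large to certify the level in small samples. We report no simulations. The test depends on the chosen split of the groups, and we have not shown that the constant in Theorem~\ref{test} can be chosen independently of $\alpha$. By Theorem~\ref{sharp}~a), the approximation cannot be uniformly consistent if $m$ stays bounded. Designs with many very small groups therefore need further conditions, such as the equal covariances of \cite{Sa}.

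\appendix
\section{Appendix}

We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on $\kappa$, and in Section~\ref{A3} also on $\alpha$. The symbols $|\cdot|$, $\|\cdot\|_F$ and $\|\cdot\|_p$ denote the Euclidean, Frobenius and $L^p$ norms. Throughout, $\delta=m^{-1/2}$.

Section~\ref{A1} treats a quadratic form that keeps its diagonal terms in the $17$ leading directions and omits them in all others. Section~\ref{A2} compares $W_N$ with this form. We use Bergstr\"om's iterated replacement scheme \cite{Be}. The concentration arguments are in the spirit of \cite{CF,CS}, but the versions needed here are proved in full.

\subsection{Basics}\label{A1}

Call a centred random vector \emph{regular} if it satisfies the inequality in \eqref{kurt}. Since $\kappa\ge3$, regularity is preserved by linear maps and by independent sums. Let $u,v$ be independent and regular with covariances $K,K'$. The inequalities of Minkowski and H\"older give
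\begin{equation}\label{mom}
\big\||u|\big\|_4^2\le\sqrt\kappa\tr K,\qquad \|u^\top v\|_4^2\le\kappa\tr(KK'),\qquad \E(c^\top u)_+\ge\frac{\sqrt{c^\top Kc}}{2\sqrt\kappa}.
\end{equation}

Let $y_1,y_2,\dots$ be i.i.d.\ regular vectors in $\R^p$ with covariance $\delta^2I$. Write $Y_n=\sum_{j\le n}y_j$ and $Y_A=\sum_{j\in A}y_j$. Let $D$ be diagonal with entries $\omega_1\ge\dots\ge\omega_p>0$, and put $\omega_s=0$ for $s>p$. Let $P_0$ project onto the first $\min(17,p)$ coordinates, and set $P_1=I-P_0$, $D_k=P_kD$ and
\[
\sigma^2=\sum_{s\ge1}\omega_s^2,\qquad\eta^2=\sum_{s\ge2}\omega_s^2,\qquad\eps^2=\sum_{s>17}\omega_s^2.
\]
For arbitrary $b\in\R^p$ we study
\begin{equation}\label{Sn}
S_n=Y_n^\top DY_n+b^\top Y_n-\sum_{j\le n}y_j^\top D_1y_j,\qquad g_n=2DY_n+b.
\end{equation}
All bounds below are uniform in $p$, $D$, $b$ and $x\in\R$. Two observations will be used repeatedly.

\emph{Rescaling.} Let $A\subset\{1,\dots,m\}$ have $\theta m$ elements, and fix the $y_j$ with $j\notin A$. Up to an additive constant, $S_m$ then has the form \eqref{Sn} in the $|A|$ vectors $y_j/\sqrt\theta$, with $\theta D$ in place of $D$ and a new $b$. The new gradient is $\sqrt\theta\,g_m$.

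\emph{Residue classes.} By monotonicity, the sum of $\omega_s^2$ over any residue class modulo $q$ is at least $q^{-1}\sum_{s\ge q}\omega_s^2$. Over the class of $1$ it is at least $\sigma^2/q$. With $q=17$ this gives, for $t>0$,
\begin{equation}\label{psi}
\psi(t):=\prod_s(1+4t^2\omega_s^2)^{-1/4}\lesssim(1+t\sigma)^{-1/2}(1+t\eps)^{-8}.
\end{equation}

\begin{lemma}\label{ball}
Let $m/2\le|J|\le m$ and $u\ge0$. Then $\PP(|2DY_J+b|\le u\sigma)\lesssim u+\delta$. If $\eps>0$, there is a diagonal matrix $0\preceq B\preceq I$, depending only on $D$, such that $\|BD\|_F=\eps$ and
\[
\PP(|B(2DY_J+b)|\le u\eps)\lesssim u^2+\delta.
\]
\end{lemma}

\begin{proof}
The sums of $\omega_s^2$ over the odd and over the even indices are both at least $\eps^2/2$. Choose $B$ so that both become $\eps^2/2$ for $BD$. Put $v=B(2DY_J+b)$ and take independent random signs $\chi_s$. Given $v$, the vector $(\sum_{s\text{ odd}}\chi_sv_s,\sum_{s\text{ even}}\chi_sv_s)$ has length at most $2|v|$ with probability at least $3/4$. Given the signs, it is a shifted sum of $|J|$ regular i.i.d.\ vectors with total covariance $2\eps^2(|J|/m)I_2$.

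In a fixed dimension, the normal approximation of such a sum over convex sets has error at most $C|J|^{-1/2}$ times the third absolute moment of a standardized summand \cite{Ben}. This proves the second claim. The first follows in the same way from $\sum_s\chi_s(2DY_J+b)_s$, whose conditional variance is $4\sigma^2|J|/m$.
\end{proof}

\begin{lemma}\label{anti}
For $h\ge0$ we have $\PP(|S_m-x|\le h|g_m|+h^2\sigma)\lesssim h+\delta$.
\end{lemma}

\begin{proof}
Write $g=g_m$. We may assume $\delta\le h\le h_0$ for a small constant $h_0\le 1/4$. Lemma~\ref{ball} gives $\PP(|g|\le36h\sigma)\lesssim h$. It is therefore enough to show $\PP(E)\lesssim h$ for $E=\{|S_m-x|\le h|g|\}$.

\emph{Step 1.} We first prove
\begin{equation}\label{step1}
\PP\big(E,\ |g|\ge4(\eps+|D_1Y_m|)\big)\lesssim h\qquad(h\ge\delta).
\end{equation}
Let $E'$ be this event intersected with $\{|g|\ge36h\sigma\}$. Put $v=\eps+|P_1b|$, $U_n=\sum_{j\ne l\le n}y_j^\top D_1y_l$ and
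\[
\Xi_n=\big(P_0Y_n,\ (U_n+b^\top P_1Y_n)/v\big),\qquad H(z,z')=z^\top D_0z+b^\top P_0z+vz',
\]
with $0/0=0$. Then $\Xi_n$ is a martingale in at most $18$ dimensions, $H$ is convex, and $S_n=H(\Xi_n)$. The gradient of $H$ at $\Xi_m$ is $(P_0g,v)$. Let $\gamma$ be its length and $e$ its direction.

Since $P_1g=2D_1Y_m+P_1b$, on $E'$ we have $v\le\frac32|g|$ and $|g|\le|P_0g|+v+\frac12|g|$. Hence $|g|/3\le\gamma\le2|g|$, and
\[
H(\Xi_m-6he)\le x+3h\gamma-6h\gamma+36h^2\sigma\le x.
\]
We may thus assume that the convex set $\{H\le x\}$ is not empty. Let $\phi$ be the distance to it. On $E'$ we have $\phi(\Xi_m)\le6h$. By convexity the set lies in the half-space $\{z:e^\top(z-\Xi_m)\le3h\}$, so
\[
\phi(\Xi_{m+k})\ge\big(e^\top(\Xi_{m+k}-\Xi_m)\big)_+-3h.
\]
Moreover,
\[
\gamma\,e^\top(\Xi_{m+k}-\Xi_m)=g^\top(Y_{m+k}-Y_m)+\sum_{m<j\ne l\le m+k}y_j^\top D_1y_l.
\]
With $\theta=k/m$, the last sum has $L^2$-norm at most $\sqrt2\theta\eps$, and $\eps\le\gamma$. Choose $k=\lceil C_1h^2m\rceil$ with $C_1$ large, and then choose $h_0$ small. Then $k\le m$, and \eqref{mom} gives on $E'$
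\[
\E[\phi(\Xi_{m+k})\mid y_1,\dots,y_m]\ge\frac{\sqrt\theta}{4\sqrt\kappa}-\sqrt2\theta-3h\ge7h\ge\phi(\Xi_m)+h.
\]
Outside $E'$ the left side is at least $\phi(\Xi_m)$ by Jensen's inequality. Therefore
\[
h\,\PP(E')\le\E\phi(\Xi_{m+k})-\E\phi(\Xi_m).
\]
Let $\Xi_n^{(j)}$ be $\Xi_n$ computed without $y_j$. It is distributed as $\Xi_{n-1}$. Since $\phi$ is convex and $1$-Lipschitz, for $m<n\le2m$
\[
n\{\E\phi(\Xi_n)-\E\phi(\Xi_{n-1})\}\le\E\Big|\sum_{j\le n}(\Xi_n-\Xi_n^{(j)})\Big|=\E\Big|\Big(P_0Y_n,\frac{2U_n+b^\top P_1Y_n}v\Big)\Big|\lesssim1.
\]
Summing over $n$ gives $h\,\PP(E')\lesssim k/m\lesssim h^2$. This proves \eqref{step1}, and it proves the lemma if $\eps=0$.

\emph{Step 2.} Let $\eps>0$, and let $L$ be the least integer with $4^{-L}\le h$. Choose disjoint sets $A_1,\dots,A_L\subset\{1,\dots,m\}$ with $|A_l|=\lfloor4^{-l}m\rfloor$. They are not empty, because $4^{-L}m\ge hm/4\ge1/(4h)\ge1$. Put
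\[
\rho_l=2^{-l}\eps+|D_1Y_{A_l}|+|BDY_{A_l}|,\qquad\text{so that}\qquad\E\rho_l^2\lesssim4^{-l}\eps^2.
\]
Call $l$ \emph{good} if $|g|\ge4\rho_l$. Rescaling \eqref{step1} to $A_l$ gives
\begin{equation}\label{good}
\PP(E,\ l\text{ good}\mid y_j,\ j\notin A_l)\lesssim2^lh.
\end{equation}
If $l\ge2$ is good and $l-1$ is not, then $4\rho_l\le|g|<4\rho_{l-1}$. In that case the event
\[
E_l=\{|B(g-2DY_{A_l}-2DY_{A_{l-1}})|\le8\rho_{l-1}\}
\]
occurs. This event does not involve $A_l$, and the vector in it is independent of $\rho_{l-1}$. Hence Lemma~\ref{ball} gives $\PP(E_l)\lesssim4^{-l}+\delta\lesssim4^{-l}$. If $L$ is not good, then $|B(g-2DY_{A_L})|\le6\rho_L$, which in the same way has probability $\lesssim h$.

Either $1$ is good, or some good $l$ follows an index that is not good, or $L$ is not good. So \eqref{good} yields $\PP(E)\lesssim h+\sum_{l\ge2}2^lh\,4^{-l}+h\lesssim h$.
\end{proof}

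To a regular vector $y$ with covariance $K$ we attach an \emph{increment} $(u,w)$ in two versions. The original version is $(y,0)$. The Gaussian version has $u\sim\mathcal N(0,K)$ and $w=u^\top D_1u-\tr(D_1K)$. For independent increments with $U=\sum_ju_j$, we extend \eqref{Sn} to
\begin{equation}\label{hyb}
U^\top DU+b^\top U-\sum_j(u_j^\top D_1u_j-w_j).
\end{equation}
Up to a constant, the Gaussian increments enter \eqref{hyb} only through their sum. Conditioning on some increments changes only $b$ and an additive constant. Let $\mathsf d_k$ denote the value of an expectation under the original version of increment $k$ minus its value under the Gaussian version.

\begin{lemma}\label{swap}
Let $G\sim\mathcal N(0,I)$ and two increments with covariances $\preceq\rho^2I$ be independent. Put $U=G+u_1+u_2$ and $S=U^\top DU+b^\top U-\sum_{k=1}^2(u_k^\top D_1u_k-w_k)$. Then
\[
|\mathsf d_1\PP(S\le x)|\lesssim\rho^3,\qquad|\mathsf d_1\mathsf d_2\PP(S\le x)|\lesssim\rho^6.
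\]
\end{lemma}

\begin{proof}
We may assume $\rho\le1$. Fix $t>0$ and put $\Theta=(I-2\ii tD)^{-1}$. Let $\Phi(\tau_1,\tau_2)$ be the expectation of $e^{\ii tS}$ over $G$ after $(u_k,w_k)$ has been replaced by $(\tau_ku_k,\tau_k^2w_k)$. Gaussian integration gives
\begin{align*}
\Phi&=\Phi(0,0)\exp\Big\{\sum\nolimits_k(\tau_kL_k+\tau_k^2H_k)+\tau_1\tau_2L_{12}\Big\},\\
|\Phi|&=\psi(t)\exp\big\{-\tfrac12|t\Theta(b+2D(\tau_1u_1+\tau_2u_2))|^2\big\},
\end{align*}
where
\[
L_k=\ii tb^\top\Theta u_k,\qquad H_k=\ii t\{u_k^\top(D\Theta-D_1)u_k+w_k\},\qquad L_{12}=2\ii tu_1^\top D\Theta u_2.
\]
Define
\begin{gather*}
\ell=|t\Theta b|,\qquad M^2=\min(1,t\sigma)+t^2\eps^2,\\
r_k=|H_k|^{1/2},\qquad s_k=\frac{|L_k|}{1+\ell}+r_k,\qquad s_{12}=|L_{12}|.
\end{gather*}
The diagonal entries of $t(D\Theta-D_1)$ are bounded in modulus by $\min(1,t\sigma)$ for $s\le17$ and by $2t^2\omega_s^2$ for $s>17$. Also $\|w_k\|_2\le\sqrt2\rho^2\eps$, $t\eps\le M^2$ and $\|tD\Theta\|_F\lesssim M$. Hence \eqref{mom} gives
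\begin{equation}\label{sizes}
\|r_k\|_4\lesssim\rho M,\qquad\|s_k\|_4\lesssim\rho(\min(\ell,1)+M),\qquad\|s_{12}\|_4\lesssim\rho^2M.
\end{equation}

We have $|2t\Theta Du_k|^2=-2\operatorname{Re}H_k\le2r_k^2$. This has two consequences. First, given increment $k$, the $L^4$-norm of $s_{12}$ is $\lesssim\rho r_k$. Second, $|\Phi|\lesssim\psi e^{-\ell^2/4}$ at all $\tau\in[0,1]^2$ with $\tau_1r_1\le1$ and $\tau_2r_2\le1$. At these points, differentiating the exponential of a quadratic gives, for $j,k\le3$,
\begin{equation}\label{der}
|\partial_1^j\partial_2^k\Phi|\lesssim\psi e^{-\ell^2/8}\sum_{i=0}^{\min(j,k)}s_{12}^i(s_1+\tau_2s_{12})^{j-i}(s_2+\tau_1s_{12})^{k-i}.
\end{equation}
Up to a constant factor of modulus one, $\Phi(1,\cdot)$ equals $\Phi(0,\cdot)$ with $b+2Du_1$ in place of $b$. Let $s_2'$ be $s_2$ after this substitution. Then $|\partial_2^k\Phi(1,\tau_2)|\lesssim\psi s_2'^k$ if $\tau_2r_2\le1$. Given increment $1$, the $L^4$-norm of $s_2'$ is $\lesssim\rho(1+M)$. Define $s_1'$ symmetrically.

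Let $\cR_kf=f(1)-f(0)-f'(0)-f''(0)/2$ act on the variable $\tau_k$. The subtracted Taylor terms are polynomials of degree at most two in $u_k$ plus a multiple of $w_k$, so $\mathsf d_k$ annihilates their expectations. Therefore $\mathsf d_1\mathsf d_2\E e^{\ii tS}=\mathsf d_1\mathsf d_2\E\cR_1\cR_2\Phi$. We claim that, for each choice of versions,
\begin{equation}\label{J}
\E|\cR_1\cR_2\Phi|\lesssim\rho^6J(t),\qquad J(t)=\psi(t)\{\ell e^{-\ell^2/8}+M^2(1+M)^6\}.
\end{equation}
We bound $|\cR_kf|$ either by $\sup_{[0,1]}|f'''|$ or term by term, according to the following three events.

(i) Let $r_1,r_2,s_{12}\le1$. Third derivatives in both variables give the bound
\[
C\psi e^{-\ell^2/8}\{s_1s_2+s_{12}(1+s_1+s_2)\}^3.
\]
Here $s_1$ and $s_2$ are independent, and $\E[s_{12}^3s_k^3;r_k\le1]\lesssim\rho^3\E s_k^3$. By \eqref{sizes} the contribution is $\lesssim\rho^6J$.

(ii) Let $r_1>1$ and $r_2,s_{12}\le1$; the symmetric event is treated alike. We bound $\cR_1$ term by term and use third derivatives in $\tau_2$. Since $s_1>1$, this gives $C\psi(s_2'^3+s_1^2s_2^3+s_1^2s_{12}^2)$. The contribution is at most a constant times
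\[
\psi\,\E\big(r_1^4s_2'^3+r_1^2s_1^2s_2^3+s_1^2s_{12}^2\big)\lesssim\rho^6\psi M^2(1+M)^6.
\]

(iii) Let $s_{12}>1$ or $\min(r_1,r_2)>1$. This event has probability $\lesssim\rho^8M^4(1+M)^4$. Term by term we obtain $C\psi(1+V)$, where
\[
V=s_1^2+s_2^2+s_1'^2+s_2'^2+s_1^2s_2^2+s_{12}^2,\qquad\|V\|_2\lesssim\rho^2(1+M)^4.
\]
The Cauchy--Schwarz inequality completes the proof of \eqref{J}.

For the single difference, condition on increment $2$ and absorb it into $b$ and $x$. The cases $r_1\le1$ and $r_1>1$ then give $\E|\cR_1\Phi|\lesssim\psi(e^{-\ell^2/8}\E s_1^3+\E r_1^2s_1^2)\lesssim\rho^3J(t)$.

For $t\le1/\sigma$ we have $t|b|/\sqrt5\le\ell\le t|b|$ and $M^2\le2t\sigma$. For $t>1/\sigma$, \eqref{psi} gives $J(t)\lesssim(t\sigma)^{-1/2}$. Hence $\int_0^\infty J(t)\,dt/t\lesssim1$. All the laws involved are continuous, so Fourier inversion proves both claims.
\end{proof}

\begin{theorem}\label{key}
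Let $S^\circ=G^\top DG+b^\top G-\tr D_1$ with $G\sim\mathcal N(0,I)$. Then
\[
|\PP(S_m\le x)-\PP(S^\circ\le x)|\lesssim\delta.
\]
\end{theorem}

\begin{proof}
Let $m\ge2$. The variables $S_m$ and $S^\circ$ are given by \eqref{hyb} with all $m$ increments original and all Gaussian, respectively. Telescope over the increments, and in the $j$th term telescope again over the increments $k>j$. By exchangeability,
\[
\PP(S_m\le x)-\PP(S^\circ\le x)=m\,c_1+\sum_{k=2}^m(k-1)c_k.
\]
Here $c_1$ is a single difference in which all other increments are Gaussian. For $k\ge2$, $c_k$ is the double difference $\mathsf d_{k-1}\mathsf d_k$ in which the increments $1,\dots,k-2$ are Gaussian and $k+1,\dots,m$ are original.

Let $\tilde c_k$ be this double difference conditional on $y_{k+1},\dots,y_m$. After rescaling the Gaussian part, Lemma~\ref{swap} gives $|c_1|\lesssim\delta^3$ and $|\tilde c_k|\lesssim k^{-3}$; the case $k=2$ is trivial. This suffices for $c_1$ and for all $k>m/2$.

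Let $k\le m/2$. Let $S'$ and $g'$ be given by \eqref{Sn} for $y_{k+1},\dots,y_m$ alone, and define $h'\ge0$ by $h'|g'|+h'^2\sigma=|S'-x|$. By Lemma~\ref{anti} and rescaling, $\PP(h'\le h)\lesssim h$ for $h\ge\delta$.

Let $S$ be any of the four statistics in $c_k$. Write $G'\sim\mathcal N(0,(k-2)\delta^2I)$ for the sum of the first $k-2$ vectors, and put $u=u_{k-1}+u_k$. Then
\begin{align*}
S-S'={}&g'^\top(G'+u)+(G'+u)^\top D_0(G'+u)+(G'^\top D_1G'-\E G'^\top D_1G')\\
&+2G'^\top D_1u+2u_{k-1}^\top D_1u_k+w_{k-1}+w_k.
\end{align*}
Conditioning on $u$ shows that $2|G'^\top D_1u|\le k\delta^2\sigma\zeta^2+|D_1u|^2/\sigma$ for a standard normal $\zeta$. The second term is at most $2G'^\top D_0G'+2u^\top D_0u$. We collect the terms in $G'$ and $\zeta$ separately from the others. By \eqref{mom} and the equivalence of moments of Gaussian quadratic polynomials,
\[
|S-S'|\le\varrho|g'|+\varrho^2\sigma,\qquad\varrho=\varrho_1+\varrho_2,\qquad\|\varrho_1\|_{12}\lesssim\sqrt k\,\delta,\qquad\|\varrho_2\|_4\lesssim\delta,
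\]
where the norms are conditional on $y_{k+1},\dots,y_m$.

If $\varrho<h'$, then $\mathbf 1\{S\le x\}=\mathbf 1\{S'\le x\}$, and the latter cancels in $\tilde c_k$. Markov's inequality therefore gives $|\tilde c_k|\lesssim(\sqrt k\delta/h')^{12}+(\delta/h')^4$. With $h_k=k^{3/4}\delta$, the two bounds on $\tilde c_k$ combine to
\[
|c_k|\lesssim k^{-3}\,\E\min\{1,(h_k/h')^4\}\lesssim k^{-3}h_k=k^{-9/4}\delta.
\]
Since $\sum_kk^{-5/4}<\infty$, the theorem follows.
\end{proof}

\begin{cor}\label{conc}
For $h\ge0$ we have $\PP\big(|S_m-x|\le h(|g_m|+\eta)+h^2\sigma\big)\lesssim h+\delta$.
\end{cor}

\begin{proof}
By Lemma~\ref{anti} and Theorem~\ref{key}, it suffices to show $\PP(|S^\circ-x|\le h\eta)\lesssim h$. Sharper Gaussian bounds are in \cite{GNSU}; we give a direct argument. For $\eta=0$ the claim holds by continuity of the law. If $\omega_2^2\ge\eta^2/2>0$, fix all coordinates of $G$ except the first two. The event is then an elliptic annulus of area at most $2\pi h\eta/\sqrt{\omega_1\omega_2}\lesssim h$. Otherwise each residue class modulo $3$ carries at least $\eta^2/6$. Then $|\E e^{\ii tS^\circ}|\le\psi(t)\lesssim(1+t\eta)^{-3/2}$, so the density of $S^\circ$ is $\lesssim1/\eta$.
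\end{proof}

\subsection{Proofs of Section~\ref{s3}}\label{A2}

We allow a general $\mu$ until the proof of Theorem~\ref{main}. By scale invariance assume $\tr\Omega^2=1$. We may also assume $m\ge17$. Put $\nu=\sqrt NT\mu$ and
\[
\xi_{i,j}=\frac{\sqrt N}{n_i}T_i(X_{i,j}-\mu_i),\qquad\Omega_i=\frac N{n_i}T_i\Sigma_iT_i^\top.
\]
Then $Q_N=|\nu+\sum\xi_{i,j}|^2$ and $\Omega=\sum_i\Omega_i$. The vectors $Z_{i,jk}=\sqrt{n_i/2}\,(\xi_{i,j}-\xi_{i,k})$ are regular with covariance $\Omega_i$.

Distribute the observations over $2m$ blocks. Each of the first $m$ blocks receives $\lfloor n_i/m\rfloor$ observations from group $i$, for every $i$. Each of the other blocks receives at most one observation from each group. The first $m$ block sums of the $\xi_{i,j}$ are i.i.d. Their total covariance $D$ satisfies $\Omega/2\preceq D\preceq\Omega$, and every block sum has covariance $\preceq\delta^2D$.

We work in the range of $\Omega$, in an ordered eigenbasis $e_1,\dots,e_p$ of $D$, and use the notation of Section~\ref{A1}. Since $\beta_s/2\le\omega_s\le\beta_s$, we have $\frac12\le\sigma\le1$ and $\eta\le(1-\beta_1^2)^{1/2}\le2\eta$.

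Let $y_j$ be $D^{-1/2}$ times the $j$th block sum, and $Y=\sum_{j\le2m}y_j$. Let $b$ be $2D^{1/2}$ times the projection of $\nu$ onto the range of $\Omega$. Set
\[
S=Q_N-\tr(P_0\Omega)-\sum_{j\le2m}y_j^\top D_1y_j,\qquad g=2DY+b.
\]
Up to a constant, $S$ has the form \eqref{hyb}. Conditionally on the last $m$ increments, Theorem~\ref{key} replaces the first $m$ by their Gaussian versions. Lemma~\ref{swap} then replaces the last $m$ one at a time, at a total cost $\lesssim m\delta^3=\delta$. Hence, with $G\sim\mathcal N(0,\Omega)$,
\begin{equation}\label{Sapprox}
\sup_x\big|\PP(S\le x)-\PP(|\nu+G|^2-\tr\Omega\le x)\big|\lesssim\delta.
\end{equation}

Partition the blocks into $17$ classes, each containing at least $\lfloor m/17\rfloor$ of the first $m$ blocks. Call $\Delta\ge0$ \emph{$\tau$-small} if it is at most a sum of a bounded number of non-negative variables, each of which has expectation $\lesssim\tau$ and does not involve the observations of some class. A statistic has \emph{order $8$} if it is a finite sum of integrable functions of at most eight observations each. All statistics denoted by $R$ below have order $8$.

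\begin{lemma}\label{small}
a) If $R,R'$ have order $8$ and $\E|R|\,\E|R'|\lesssim\tau^2$, then $|RR'|^{1/2}$ is $\tau$-small.

b) If $\Delta$ is $\tau$-small, then $\PP\big(|S-x|\le\Delta(|g|+\eta)+\Delta^2\big)\lesssim\tau+\delta$.
\end{lemma}

\begin{proof}
a) Let $\E_l$ integrate out class $l$, and put $R_J=\prod_{l\in J}(I-\E_l)\prod_{l\notin J}\E_l\,R$. Then $R=\sum_{|J|\le8}R_J$, the term $R_J$ involves only the classes in $J$, and $\E|R_J|\le2^8\E|R|$. Thus $|RR'|^{1/2}\le\sum_{J,J'}|R_JR'_{J'}|^{1/2}$. Each summand involves at most $16$ classes, and its expectation is $\lesssim\tau$ by the Cauchy--Schwarz inequality.

b) By a union bound we may assume that $\Delta$ itself omits a class. Condition on everything except the i.i.d.\ blocks of that class. Corollary~\ref{conc}, rescaled with $\theta\ge1/34$, bounds the conditional probability by $C(\Delta+\delta)$. Now take expectations.
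\end{proof}

Put $\vartheta=e_1^\top\Omega e_1\le1$ and $\hat\vartheta=e_1^\top\widehat\Omega e_1$. Part c) of the next lemma shows that the errors of centring and scaling cancel when one eigenvalue dominates.

\begin{lemma}\label{traces}
a) We have $\|A_4-1\|_2+\|\hat\vartheta-\vartheta\|_2\lesssim\delta$ and $1-\vartheta^2\lesssim\eta$.

b) We have $Q_N-\tr\widehat\Omega=S-(\hat\vartheta-\vartheta)-R_1$ with $\|R_1\|_2\lesssim\delta\eta$.

c) On $\{A_4\ge1/4\}$ we have $|\hat\vartheta-\vartheta\sqrt{A_4}|\le|R_2|+|R_3|$, where $\E|R_2|+\E|R_3|\lesssim\delta\eta+\delta^2$.
\end{lemma}

\begin{proof}
In each average in \eqref{est}, only a fraction $O(1/m)$ of the pairs of terms share an observation. So the standard deviation of such an average is at most $C\delta$ times the $L^2$-norm of one term.

a) By \eqref{mom}, $\|A_4-1\|_2\lesssim\delta\sum_{i,r}\tr(\Omega_i\Omega_r)=\delta$. Likewise
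\begin{equation}\label{diag}
\|e_s^\top(\widehat\Omega-\Omega)e_s\|_2\lesssim\delta\,e_s^\top\Omega e_s\le2\delta\omega_s.
\end{equation}
Write $A_4=A'+A''$, where $A'$ is computed from the first coordinates of the $Z_{i,jk}$ alone. Then $\E A'=\vartheta^2$ and $\|A'-\vartheta^2\|_2\lesssim\delta$. Put $P=I-e_1e_1^\top$, $\vartheta_i=e_1^\top\Omega_ie_1$ and $t_{ir}=\tr(P\Omega_iP\Omega_r)$. A term of $A''$ has the form $2(e_1^\top Z)(e_1^\top Z')Z^\top PZ'+(Z^\top PZ')^2$. Its $L^2$-norm is $\lesssim\sqrt{\vartheta_i\vartheta_rt_{ir}}+t_{ir}$. Since $\sum_{i,r}t_{ir}=\|P\Omega P\|_F^2\le4\eta^2$, these bounds sum to at most $C\eta$. Hence
\begin{equation}\label{App}
1-\vartheta^2=\E A''\lesssim\eta,\qquad\|A''-\E A''\|_2\lesssim\delta\eta.
\end{equation}

b) The identity holds with
\[
R_1=\sum_{2\le s\le\min(17,p)}e_s^\top(\widehat\Omega-\Omega)e_s+\Big\{\tr(P_1\widehat\Omega)-\sum_jy_j^\top D_1y_j\Big\}.
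\]
The first sum is bounded by \eqref{diag}. For the braces we use
\[
\widehat\Omega=\sum_{i,j}\xi_{i,j}\xi_{i,j}^\top-\sum_i\frac1{n_i-1}\sum_{j\ne k}\xi_{i,j}\xi_{i,k}^\top.
\]
The terms $|P_1\xi_{i,j}|^2$ cancel, and two sums of products $\xi^\top P_1\xi'$ over pairs of distinct observations remain. The sum over pairs in a common block has second moment at most $2m\cdot2\delta^4\eps^2$. The weighted sum over pairs in a common group has second moment at most $2\|P_1\Omega P_1\|_F^2/(m-1)^2\lesssim\delta^4\eps^2$. Since $\eps\le\eta$, b) follows.

c) If $\vartheta<1/2$, then $\eta\gtrsim1$ by \eqref{App}, and we take $R_2=\hat\vartheta-\vartheta$ and $R_3=A_4-1$. Otherwise $|\hat\vartheta-\vartheta\sqrt{A_4}|\le4|\hat\vartheta^2-\vartheta^2A_4|$ on $\{A_4\ge1/4\}$, and
\[
\hat\vartheta^2-\vartheta^2A_4=(\hat\vartheta^2-A')+(1-\vartheta^2)(A'-\vartheta^2)-\vartheta^2(A''-\E A'').
\]
By \eqref{App} the last two terms have $L^1$-norm $\lesssim\delta\eta$. In $\hat\vartheta^2-A'$ the terms with $i\ne r$ cancel exactly. For $i=r$, one average runs over all pairs of index pairs and the other over the disjoint ones. The overlapping ones form a fraction of at most $4/n_i$. Hence $\E|\hat\vartheta^2-A'|\lesssim\sum_i\vartheta_i^2/n_i\le\delta^2$.
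\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Now $\nu=0$ and $b=0$. Put $\Gamma=S+\vartheta$. Then $\Gamma=\omega_1(e_1^\top Y)^2+R_4$, where
\[
R_4=\sum_{2\le s\le\min(17,p)}\{\omega_s(e_s^\top Y)^2-e_s^\top\Omega e_s\}+\sum_{j\ne l}y_j^\top D_1y_l,\qquad\|R_4\|_2\lesssim\eta.
\]
Since $g=2DY$, we get $|\Gamma|\le(|e_1^\top Y|+|R_4|/\eta)(|g|+\eta)$, with $0/0=0$. Apply Lemma~\ref{small}~a) with $R'=(e_1^\top Y)^2$ and with $R'=R_4^2/\eta^2$. For every $R$ of order $8$ with $\E|R|\lesssim\delta^2$, this gives a $\delta$-small $\Delta$ such that
\begin{equation}\label{Gam}
|R|^{1/2}|\Gamma|\le\Delta(|g|+\eta).
\end{equation}

The event $\{A_4<1/4\}$ has probability $\lesssim\delta^2$. On its complement, Lemma~\ref{traces} gives
\begin{align*}
|\sqrt2W_N-S|&=\frac{|\Gamma(1-\sqrt{A_4})-(\hat\vartheta-\vartheta\sqrt{A_4})-R_1|}{\sqrt{A_4}}\\
&\le2\big(|\Gamma||A_4-1|+|R_1|+|R_2|+|R_3|\big).
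\end{align*}
The first term is covered by \eqref{Gam} with $R=(A_4-1)^2$. For $k\le3$ we have $\E|R_k|\lesssim\delta\eta+\delta^2$. By Lemma~\ref{small}~a), $|R_k|/\eta$ is $\delta$-small if $\eta\ge\delta$, and $|R_k|^{1/2}$ is $\delta$-small if $\eta<\delta$. So there is a $\delta$-small $\Delta$ with
\begin{equation}\label{WS}
|\sqrt2W_N-S|\le\Delta(|g|+\eta)+\Delta^2\qquad\text{on }\{A_4\ge1/4\}.
\end{equation}
The events $\{\sqrt2W_N\le x\}$ and $\{S\le x\}$ can differ only if $|S-x|\le|\sqrt2W_N-S|$. By Lemma~\ref{small}~b) this has probability $\lesssim\delta$. Now \eqref{Sapprox} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
a) Choose $i$ with $n_i=m$ and $v$ with $T_iv\ne0$. Let $X_{i,j}=\chi_jv$ with random signs $\chi_j$, and let all other observations be zero. Then $W_N$ is a function of $\sum_j\chi_j$, so it has an atom of mass at least $cm^{-1/2}$. On the other hand $F_\beta$ is continuous.

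In b) and c) we have $\sqrt2W_N=(m\overline X^2-s^2)/\sqrt{A_4}$, where $s^2$ is the sample variance, and $F_\beta(-1/\sqrt2)=0$.

b) Put $M=m^{1/p}$. Let $X$ be symmetric, with $|X|=M$ with probability $1/m$ and $|X|=1$ otherwise. Then $\E|X|^p\le2$ and $\E X^2\ge1$. With probability at least $1/e$ exactly one observation has modulus $M$, and then $s^2\le3$. Expand $s^4$ as an average over pairs of pairs, and keep the disjoint ones and those that share the large observation. This gives
\[
s^4\ge(1-4/m)A_4+(M-1)^4/m^2.
\]
Hence $A_4$ is bounded. Since $M^4/m\to\infty$, for large $m$ we get $s^4-A_4\ge M^4/(2m^2)$ and $s^2-\sqrt{A_4}\ge M^4/(12m^2)$.

Suppose that also $|\sum_jX_j|\le M^2/(4\sqrt m)$. Then both $1$ and $-1$ occur at least twice, so $A_4>0$, and $\sqrt2W_N<-1$. Since $M\le\sqrt m$ and $M^2/\sqrt m\to\infty$, the local limit theorem for the simple random walk shows that this has conditional probability at least $cM^2/m$.

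c) For standard normal data, the modified statistic is below $-1/\sqrt2$ exactly when $m\overline X^2<s^2-1$. The event $s^2-1>m^{-1/2}$ has probability bounded away from zero, and $m\overline X^2\sim\chi_1^2$ is independent of $s^2$.
\end{proof}

\subsection{Proofs of Section~\ref{s4}}\label{A3}

\begin{proof}[Proof of Lemma~\ref{spec}]
Squares of vectors are taken componentwise.

a) Again let $\tr\Omega^2=1$. For a fixed symmetric matrix $B$, the variance bound used in Lemma~\ref{traces} and \eqref{mom} give
\[
\E\|B(\widehat\Omega^{(h)}-\Omega)B\|_F^2+\operatorname{Var}\tr(B\widehat\Omega^{(h)}B)\lesssim\delta^2\sum_i\tr^2(B\Omega_iB)\le\delta^2\tr^2(B\Omega B).
\]
Apply this with $h=1$ and $B=\Omega^{1/2}$. Then apply it, conditionally on the first parts, with $h=2$ and $B=\widehat B:=(\widehat\Omega^{(1)})^{1/2}$. It follows that
\begin{gather*}
R_5=\|\Omega^{1/2}(\widehat\Omega^{(1)}-\Omega)\Omega^{1/2}\|_F^2,\qquad R_6=\|\widehat B(\widehat\Omega^{(2)}-\Omega)\widehat B\|_F^2,\\
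R_7=\{\tr(\widehat\Omega^{(1)}\widehat\Omega^{(2)})-1\}^2
\end{gather*}
have expectations $\lesssim\delta^2$. All three have order $8$; note that $R_6=\tr\{(\widehat\Omega^{(1)}(\widehat\Omega^{(2)}-\Omega))^2\}$.

The matrices $\Omega^{1/2}\widehat\Omega^{(1)}\Omega^{1/2}$ and $\widehat B\Omega\widehat B$ have the same spectrum, and $\widehat B\widehat\Omega^{(2)}\widehat B$ has the eigenvalues $\hat\lambda_s^2$. The Euclidean distance between the ordered spectra of two symmetric matrices is at most their Frobenius distance \cite{HW}. Using this twice gives $|\hat\lambda^2-\beta^2|\le\sqrt{R_5}+\sqrt{R_6}$. Since $\hat\lambda^2=\tr(\widehat\Omega^{(1)}\widehat\Omega^{(2)})\hat\beta^2$, we obtain
\begin{equation}\label{betahat}
|\hat\beta^2-\beta^2|^2\le3(R_5+R_6+R_7).
\end{equation}

b) For $u\in[0,1]$ define $\beta(u)\ge0$ by $\beta(u)^2=\beta^2+uv$, where $v=\beta'^2-\beta^2$. Let $F_u$ be the distribution function of $V=\sum_s\beta_s(u)(C_s-1)$. Put $p_0=\min(\alpha,1-\alpha)/2$, and consider points $(u,x)$ with $0<u<1$ and $p_0<F_u(x)<1-p_0$.

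We have $|\E e^{\ii tV}|\le(1+4t^2)^{-1/4}$. Esseen's concentration inequality gives
\[
F_u(x)-F_u(x-h)\le Ch\int_0^{1/h}|\E e^{\ii tV}|\,dt\le C\sqrt h.
\]
So there is $h>0$, depending only on $\alpha$, with $F_u(x-h)\ge p_0/2$.

Let $\mathcal M(z)=\prod_se^{-z\beta_s(u)}(1-2z\beta_s(u))^{-1/2}$, and take $z=\tau e^{\ii\pi/3}$ with $\tau>0$. For $w\ge0$ we have $|1-2we^{\ii\pi/3}|^2(1+2w)=1+8w^3\ge1$. Applying this to each factor gives
\begin{equation}\label{ray}
|\mathcal M(z)e^{-zx}|\le(\E e^{\tau(x-V)})^{-1/2}\le(2/p_0)^{1/2}e^{-\tau h/2}.
\end{equation}
Since $x>-\sum_s\beta_s(u)$, the function $\mathcal M(z)e^{-zx}/z$ is $O(|z|^{-3/2})$ for $\pi/3\le|\arg z|\le\pi/2$. We may therefore move the contour of the Laplace inversion formula to the rays $\arg z=\pm\pi/3$. This gives
\[
1-F_u(x)=\frac13+\frac1\pi\int_0^\infty\operatorname{Im}\{\mathcal M(z)e^{-zx}\}\frac{d\tau}\tau.
\]
Because $\sum_sv_s=0$ and $|1-2z\beta_s(u)|\ge\sqrt3/2$,
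\[
|\partial_u\log\mathcal M(z)|=\Big|z^2\sum_s\frac{v_s}{1-2z\beta_s(u)}\Big|=\Big|2z^3\sum_s\frac{v_s\beta_s(u)}{1-2z\beta_s(u)}\Big|\le3\tau^3|v|.
\]
By \eqref{ray}, $F_u(x)$ is continuously differentiable in $(u,x)$ at the points considered, and $|\partial_uF_u(x)|\le C_\alpha|v|$.

The law of $V$ is a shifted convolution of gamma laws. It is therefore self-decomposable, and all self-decomposable laws are unimodal \cite{Ya}. Put $L=2/\sqrt{p_0}$. By Chebyshev's inequality, both $[-L,x]$ and $[x,L]$ have probability at least $p_0/2$. On one of these intervals the density is at most $F_u'(x)$, so $F_u'(x)\ge p_0/(4L)$. The implicit function theorem now bounds the derivative of $u\mapsto q_\alpha(\beta(u))$ on $(0,1)$ by $C_\alpha|v|$. This map is continuous on $[0,1]$, because each $F_u$ is strictly increasing on its support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
Put $x=\sqrt2q_\alpha(\beta)$ and $\hat x=\sqrt2q_\alpha(\hat\beta)$. By Chebyshev's inequality, $|\hat x|\lesssim1$. By Lemma~\ref{spec}~b) and \eqref{betahat}, $|\hat x-x|\le\sqrt R$ for some $R\ge0$ of order $8$ with $\E R\lesssim\delta^2$. In view of \eqref{Sapprox}, it suffices to bound the probability that $\varphi_N\ne\mathbf 1\{S>x\}$ and $A_4\ge1/4$.

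a) On this event $|S-x|\le|\sqrt2W_N-S|+\sqrt R$. By \eqref{WS} and Lemma~\ref{small}, it remains to show $\PP(|S-x|\le2\sqrt R)\lesssim\delta$.

Let $z^2$, with $z>0$, be the $(1-\alpha)$-quantile of $\chi_1^2$. Lemma~\ref{spec}~b) with $\beta'=(1,0,\dots,0)$ and Lemma~\ref{traces}~a) give $|x+\vartheta-z^2|\lesssim\eta$. So there is $\eta_0>0$, depending only on $\kappa$ and $\alpha$, such that $\eta<\eta_0$ implies $x+\vartheta\ge z^2/2$.

If $\eta\ge\eta_0$, then $\sqrt R/\eta$ is $\delta$-small and Lemma~\ref{small}~b) applies. If $\eta<\eta_0$, discard the event $2\sqrt R>z^2/4$, which has probability $\lesssim\delta^2$. Then $|S-x|\le2\sqrt R$ forces $\Gamma\ge z^2/4$, and hence $|S-x|\le8z^{-2}\sqrt R\,\Gamma$. Now \eqref{Gam} and Lemma~\ref{small}~b) apply.

b) The test rejects if $Q_N-\tr\widehat\Omega>\hat x\sqrt{A_4}$. By Lemma~\ref{traces}~b), a disagreement implies
\[
|S-x|\le|\hat\vartheta-\vartheta|+|R_1|+|\hat x||A_4-1|+\sqrt R\le\sqrt{R'},
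\]
where $R'=C\{(\hat\vartheta-\vartheta)^2+R_1^2+(A_4-1)^2+R\}$ has order $8$ and $\E R'\lesssim\delta^2$. The variable $R'^{1/4}\le(\delta+R'/\delta)^{1/2}$ is $\sqrt\delta$-small. If $\eta>0$, then $\sqrt{R'}/\eta$ is $(\delta/\eta)$-small. Lemma~\ref{small}~b) gives both bounds.

\emph{Sharpness of a).} Take $a=d=1$ and random signs as observations, so that $\hat\beta=\beta=1$. Outside an event of probability $o(1/m)$ we have $|\sum_jX_j|\le\sqrt m\log m$. Then $s^2$ and $A_4$ both equal $1+O(m^{-1}\log^2m)$. So the test rejects when $|\sum_jX_j|>z\sqrt m+o(1)$, and only then. There are infinitely many even $m$ with $z\sqrt m=2k+\frac12+o(1)$ for an integer $k=k(m)$. Along them, the continuity-corrected normal approximation of the symmetric binomial law gives
\[
\E\varphi_N=\PP\big(\chi_1^2>(2k+1)^2/m\big)+O(1/m)=\alpha-\frac{e^{-z^2/2}+o(1)}{\sqrt{2\pi m}}.
\]

\emph{Sharpness of b).} Take $a=1$, $d=2$ and $T=I_2$. Let the first coordinate be standard normal and the second be the constant $z/\sqrt m$. Then $\hat\beta=\beta=(1,0)$ and $\pi(\mu)=1$. Let $\overline X$ and $s^2$ refer to the first coordinate. The proof of Lemma~\ref{traces}~c) gives $\sqrt{A_4}=s^2+O_P(1/m)$. The test therefore accepts if $m\overline X^2\le z^2(s^2-1)+O_P(1/m)$, where the right side is independent of $\overline X$. This has probability at least $c_\alpha m^{-1/4}$ for large $m$.
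\end{proof}

\end{document}
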